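\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\makeatletter
\let\c@equation\c@theo
\makeatother
\renewcommand\theequation{\thetheo}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\YC}{\mathcal{Y}}
\newcommand{\FG}{\mathfrak{F}}
\newcommand{\mG}{\mathfrak{m}}
\newcommand{\chit}{\tilde{\chi}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\maxi}{\mathrm{max}}
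\newcommand{\GL}{\mathbf{GL}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Refl}{Ref}
\newcommand{\boite}[1]{\medskip\begin{center}\fbox{\begin{minipage}{0.8\textwidth}#1\end{minipage}}\end{center}\medskip}

\begin{document}

\title{Twisted traces and Calogero-Moser families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular element $\tau$ of the normalizer of a complex reflection group $W$
acts on the Calogero-Moser space of $W$. Bonnaf\'e gave a condition on
character values ensuring that a $\CM^\times$-fixed point lies on the
largest irreducible component of the fixed locus of $\tau$. We reprove his
theorem by evaluating one polynomial function at the origin. The same method
shows that the condition is also necessary, as he conjectured.
\end{abstract}

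\maketitle

Consider a complex reflection group $W \subset \GL(V)$, a parameter $k$, and
the Calogero-Moser space $\ZC_k$ of Etingof and Ginzburg~\cite{EG}. By work of
Gordon~\cite{gordon}, the $\CM^\times$-fixed points $p$ of $\ZC_k$ index a
partition of $\Irr(W)$ into {\it Calogero-Moser families} $\FG_p$. Let
$\tau \in \GL(V)$ have finite order, normalize $W$ and preserve $k$. Suppose
that $\tau$ is {\it regular}: it fixes a vector whose stabilizer in $W$ is
trivial. Among the irreducible components of $\ZC_k^\tau$, exactly one has
maximal dimension; it is written $(\ZC_k^\tau)_\maxi$. For each $\tau$-stable
$\chi \in \Irr(W)$, choose an extension $\chit$ to $W\langle\tau\rangle$.
The purpose of this note is to give a short proof of the main result
of~\cite{bonnafe}:

\begin{theoA}[Bonnaf\'e]
Let $\tau$ be regular and let $p \in \ZC_k^{\CM^\times}$ be fixed by $\tau$.
If $\sum_{\chi \in \FG_p^\tau} |\chit(\tau)|^2 \neq 0$, then $p$ lies on
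$(\ZC_k^\tau)_\maxi$.
\end{theoA}

The proof in~\cite{bonnafe} describes the supports of Verma modules through
the Bia\l ynicki-Birula theory of~\cite{BR}, adapts that theory to
$(\ZC_k^\tau)_\maxi$, and passes by a Morita equivalence to the spectrum of
Gaudin operators. None of these tools is needed here. The PBW-decomposition
gives algebra morphisms $\Omega_v : \CM[\ZC_k] \to \CM W$ which depend
polynomially on $v \in V$. If $z$ vanishes on $(\ZC_k^\tau)_\maxi$, the
polynomial $v \mapsto \chit(\tau\Omega_v(z))$ on $V^\tau$ is zero at regular
vectors. Its value at the origin is $\chit(\tau)z(p)$, and the theorem follows.

We keep one idea from the last step of Bonnaf\'e's proof: $\tau$ permutes
generalized eigenspaces, and only the stable ones contribute to a trace. We
apply it to $\tau z$ rather than to $\tau$. The morphism $\Omega_0$ is due to
Bonnaf\'e and Rouquier~\cite[Cor.~4.2.11]{BR}.

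The proof of Theorem~A is completed in Section~\ref{sec:traces}. In
Section~\ref{sec:complements}, we let a point of $V^*$ vary as well and obtain
the converse. This settles~\cite[Conj.~B]{bonnafe}, for which we know of no
earlier proof.

\begin{theoB}
Let $\tau$ be regular. Every $\CM^\times$-fixed point $p$ of
$(\ZC_k^\tau)_\maxi$ satisfies
$\sum_{\chi \in \FG_p^\tau} |\chit(\tau)|^2 \neq 0$.
\end{theoB}

\noindent{\bf General notation.}
Varieties, including fixed loci, are complex and reduced. If $q$ is a point of
an affine variety, $\mG_q$ is its maximal ideal in the coordinate ring.

\section{Set-up}\label{sec:setup}

\boite{{\bf Hypothesis and notation.} {\it Throughout, $V$ is a complex vector
space of finite dimension, $W \subset \GL(V)$ is a finite group generated by
its set $\Refl(W)$ of reflections, and $k : \Refl(W) \to \CM$ is invariant
under conjugation. The open set of vectors with trivial stabilizer in $W$ is
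written $V_\reg$.}}

Our $k$ is the function called $c_k$ in~\cite{bonnafe}. This section lists the
standard results that will be used.

\subsection{Cherednik algebra and Calogero-Moser space}
For $s \in \Refl(W)$, let $\alpha_s^\vee \in V$ and $\alpha_s \in V^*$ span the
images of $s-1$. The rational Cherednik algebra $\Hb_k$ at $t=0$ is obtained
from $\mathrm{T}(V \oplus V^*) \rtimes W$ by imposing
$$[x,x']=[y,y']=0,\qquad
[y,x]=\sum_{s \in \Refl(W)} (\det(s)-1)\,k(s)\,
\frac{\langle y,\alpha_s\rangle\langle\alpha_s^\vee,x\rangle}
{\langle\alpha_s^\vee,\alpha_s\rangle}\,s$$
for $x,x' \in V^*$ and $y,y' \in V$. The PBW theorem~\cite[Theo.~1.3]{EG}
states that multiplication is a linear isomorphism
\begin{equation}\label{eq:pbw}
\CM[V] \otimes \CM W \otimes \CM[V^*] \stackrel{\sim}{\longrightarrow} \Hb_k.
\end{equation}
The center $\Zb_k$ of $\Hb_k$ is a domain which contains
$\Pb=\CM[V]^W \otimes \CM[V^*]^W$ and is a finitely generated $\Pb$-module
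(see~\cite{EG} and~\cite[Prop.~3.6]{gordon}). So it is the coordinate ring of an
affine variety $\ZC_k$, equipped with a finite morphism
$$\Upsilon : \ZC_k \longrightarrow \PC=V/W \times V^*/W.$$
Put $\UC=\Upsilon^{-1}(V_\reg/W \times V^*/W)$. By~\cite[Prop.~4.11]{EG}, there
is an isomorphism
\begin{equation}\label{eq:open}
\UC \simeq (V_\reg \times V^*)/W,
\end{equation}
equivariant for the stabilizer of $k$ in the normalizer of $W$.

\subsection{Calogero-Moser families}\label{sub:families}
For $v \in V$, we use~\eqref{eq:pbw} to define a linear map
$$\Omega_v : \Hb_k \longrightarrow \CM W,\qquad
fwg \longmapsto f(v)g(0)\,w
\qquad (f \in \CM[V],\ w \in W,\ g \in \CM[V^*]).$$
Let $E_\chi$ be a module with character $\chi \in \Irr(W)$. The map $\Omega_0$
commutes with conjugation by $W$, so $\Omega_0(z)$ is a scalar on $E_\chi$
whenever $z \in \Zb_k$. As $\Omega_0$ is multiplicative on $\Zb_k$ (see
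Lemma~\ref{lem:omega}), there is a point $\varphi(\chi) \in \Upsilon^{-1}(0)$
such that
\begin{equation}\label{eq:family}
\text{\it $\Omega_0(z)$ acts on $E_\chi$ as the scalar $z(\varphi(\chi))$,
for all $z \in \Zb_k$.}
\end{equation}
Placing $V^*$, $W$, $V$ in degrees $1$, $0$, $-1$ makes $\CM^\times$ act on
$\ZC_k$, and the image of $\varphi$ is $\ZC_k^{\CM^\times}$
(see~\cite{gordon} and~\cite[\S 7.2]{BR}). By definition,
$\FG_p=\varphi^{-1}(p)$.

\subsection{Regular automorphisms}\leavevmode

\boite{{\bf Notation.} {\it In the rest of the paper, $\tau \in \GL(V)$ is an
element of finite order which normalizes $W$, preserves $k$ and satisfies
$V_\reg^\tau \neq \varnothing$.}}

The element $\tau$ acts on $\Hb_k$, $\ZC_k$ and $\PC$, compatibly with
$\Upsilon$. For $\chi \in \Irr(W)^\tau$, we let $W\langle\tau\rangle$ act on
$E_\chi$ with character $\chit$.

Springer's theory of regular elements~\cite[Prop.~3.5, Theo.~4.2 and
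\S 6]{springer} says that $V^\tau/W^\tau \to (V/W)^\tau$ is an isomorphism,
where $W^\tau$ is the centralizer of $\tau$ in $W$. This also applies to $V^*$,
since a $W\langle\tau\rangle$-invariant inner product gives an equivariant
antilinear bijection $V \to V^*$. Hence
\begin{equation}\label{eq:springer}
\PC^\tau \simeq V^\tau/W^\tau \times V^{*\tau}/W^\tau
\end{equation}
is irreducible and normal, of dimension $2\dim V^\tau$.

\section{Irreducible component of maximal dimension}\label{sec:max}

The following description of $(\ZC_k^\tau)_\maxi$ is its definition
in~\cite[\S 2]{bonnafe}. To be self-contained, we include the argument given
there, in condensed form.

\begin{prop}\label{prop:max}
The closure $(\ZC_k^\tau)_\maxi$ of $\UC^\tau$ is an irreducible component of
$\ZC_k^\tau$ of dimension $2\dim V^\tau$. All other components have smaller
dimension.
\end{prop}

\begin{proof}
By Springer's theorem, a $\tau$-stable $W$-orbit in $V_\reg \times V^*$
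contains a pair $(v,v^*)$ with $\tau(v)=v$. If $\tau(v,v^*)=w(v,v^*)$ with
$w \in W$, then $w$ fixes $v$, so $w=1$. Thus, in~\eqref{eq:open}, $\UC^\tau$ is
the image of $V_\reg^\tau \times V^{*\tau}$. It is therefore irreducible of
dimension $2\dim V^\tau$. The finite morphism $\Upsilon$ sends the closed set
$\ZC_k^\tau \setminus \UC$ into a proper closed subset of $\PC^\tau$, so this set
has smaller dimension by~\eqref{eq:springer}.
\end{proof}

\section{Twisted traces}\label{sec:traces}

\subsection{Two lemmas}

\begin{lem}\label{lem:omega}
For every $v \in V$, the restriction $\Omega_v : \Zb_k \to \CM W$ is a morphism
of algebras. If $v \in V^\tau$, then
$\Omega_v(\tau(z))=\tau\,\Omega_v(z)\,\tau^{-1}$ for all $z \in \Zb_k$.
\end{lem}

\begin{proof}
Let $f \in \CM[V]$, $w \in W$ and $g \in \CM[V^*]$. Since $W$ fixes
$0 \in V^*$, we have $\Omega_v(fhwg)=f(v)g(0)\,\Omega_v(h)w$ for all
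$h \in \Hb_k$. So, for central $z$,
$$\Omega_v(z \cdot fwg)=\Omega_v(fzwg)=\Omega_v(z)\,\Omega_v(fwg),$$
and the first claim follows by linearity. The second holds because
$\tau(f)(v)=f(v)$ and $\tau(g)(0)=g(0)$.
\end{proof}

A finite dimensional $\Zb_k$-module $M$ is the direct sum of its generalized
eigenspaces $M_q$ ($q \in \ZC_k$), where $M_q$ is killed by a power of $\mG_q$.

\begin{lem}\label{lem:trace}
Suppose that $\tau$ acts linearly on $M$, with $\tau(zm)=\tau(z)\tau(m)$ for
$z \in \Zb_k$ and $m \in M$. Then the operator $\tau z : m \mapsto \tau(zm)$
satisfies
$$\Tr(\tau z,M)=\sum_{q \in \ZC_k^\tau} z(q)\Tr(\tau,M_q).$$
\end{lem}

\begin{proof}
It maps $M_q$ into $M_{\tau(q)}$, so only the $\tau$-fixed points contribute.
For such a point, the finite filtration $(\mG_q^iM_q)_{i \geq 0}$ is
$\tau$-stable, and $z$ acts on its successive quotients by $z(q)$.
\end{proof}

\subsection{Proof of Theorem A}
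Choose $\chi \in \FG_p^\tau$ with $\chit(\tau) \neq 0$. Let $z \in \Zb_k$ vanish
on $(\ZC_k^\tau)_\maxi$. We must show that $z(p)=0$. By the definition of
$\Omega_v$, the function
$$F(v)=\Tr(\tau\,\Omega_v(z),E_\chi)$$
is a polynomial in $v \in V^\tau$.

Let $v \in V_\reg^\tau$ and make $\Zb_k$ act on $E_\chi$ through $\Omega_v$. By
Lemma~\ref{lem:omega}, this module satisfies the hypothesis of
Lemma~\ref{lem:trace}. Each $f \in \CM[V]^W$ acts by the scalar $f(v)$, so every
point $q$ with $(E_\chi)_q \neq 0$ belongs to $\UC$. Since $z$ vanishes on
$\UC^\tau$, Lemma~\ref{lem:trace} gives $F(v)=0$.

As $V_\reg^\tau$ is dense in $V^\tau$, the polynomial $F$ is zero.
By~\eqref{eq:family},
$$0=F(0)=\chit(\tau)\,z(p),$$
and so $z(p)=0$.\qed

\begin{rema}
The module $E_\chi$ above is the fiber at $v$ of the Verma module attached to
$\chi$. The Gaudin operators used in~\cite{bonnafe} have poles on the
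reflecting hyperplanes. The operators $\Omega_v(z)$ have none, and this is why
we can simply put $v=0$.
\end{rema}

\section{Complements}\label{sec:complements}

\subsection{Proof of Theorem B}
Write $\XC=(\ZC_k^\tau)_\maxi$ and $\YC=\PC^\tau$. The finite morphism
$\Upsilon : \XC \to \YC$ is onto, both varieties being irreducible of the same
dimension. Let $\tr : \CM(\XC) \to \CM(\YC)$ be the trace of the corresponding
field extension. As $\YC$ is normal, $\tr$ maps $\CM[\XC]$ into $\CM[\YC]$. We
will identify a twisted trace with a multiple of $\tr$.

For $a=(v,v^*) \in V^\tau \times V^{*\tau}$ and $z \in \Zb_k$, put
$$M(a)=\Hb_k/(\mG_v\Hb_k+\Hb_k\mG_{v^*})
\qquad\text{and}\qquad T_z(a)=\Tr(\tau z,M(a)).$$
(For regular $v$, this is the space on which Gaudin operators act
in~\cite{BR}.) By~\eqref{eq:pbw}, $W$ is a basis of $M(a)$. In this basis,
$\tau$ acts by conjugation and the matrix of $z$ is polynomial in $a$. The
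subalgebra $\Pb$ acts by evaluation at the image $\bar a$ of $a$ in $\YC$.

For $w_1,w_2 \in W^\tau$, the map $h \mapsto w_1hw_2^{-1}$ induces an
isomorphism $M(v,v^*) \simeq M(w_1v,w_2v^*)$ commuting with $\Zb_k$ and $\tau$.
So $T_z \in \CM[\YC]$ by~\eqref{eq:springer}, and $z \mapsto T_z$ is
$\Pb$-linear.

On $M(0)=\CM W=\prod_\chi \End(E_\chi)$, the element $z$ acts as multiplication
by $\Omega_0(z)$. The factors are permuted by $\tau$, whose trace on a stable
factor is $\chit(\tau)\chit(\tau^{-1})$. Therefore
\begin{equation}\label{eq:origin}
T_z(0)=\sum_{\chi \in \Irr(W)^\tau} |\chit(\tau)|^2\,z(\varphi(\chi)).
\end{equation}

\begin{lem}\label{lem:constant}
There is a constant $\gamma \in \CM^\times$ such that
$T_z=\gamma\tr(z|_\XC)$ for all $z \in \Zb_k$.
\end{lem}

\begin{proof}
If $a \in V_\reg^\tau \times V^{*\tau}$, then $\Upsilon^{-1}(\bar a) \subset \UC$,
and Lemma~\ref{lem:trace} gives
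$$T_z(a)=\sum_{q \in \XC \cap \Upsilon^{-1}(\bar a)} z(q)\Tr(\tau,M(a)_q).$$
By density, $T_z$ depends only on $z|_\XC$. We thus have a $\CM[\YC]$-linear
map $\CM[\XC] \to \CM[\YC]$, which extends to a $\CM(\YC)$-linear form on
$\CM(\XC)$. The trace form being non-degenerate, there is
$\gamma \in \CM(\XC)$ with $T_z=\tr(\gamma z|_\XC)$ for all $z$.

Above a dense open subset of $\YC$, the morphism $\XC \to \YC$ is \'etale and
$\gamma$ has no pole. For $\bar a$ in this subset,
$T_z(a)=\sum_{q \in \XC \cap \Upsilon^{-1}(\bar a)} z(q)\gamma(q)$. Since $z$ can
take arbitrary values on a finite set, the two formulas give
$\gamma(q)=\Tr(\tau,M(a)_q)$ for general $q \in \XC$. This number is a sum of at
most $|W|$ roots of unity whose orders divide that of $\tau$. So $\gamma$ takes
finitely many values on a dense open subset of the irreducible variety $\XC$,
and is therefore constant. It is non-zero because $T_1=|W^\tau|$.
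\end{proof}

Now let $p \in \XC^{\CM^\times}$. Choose $z \in \Zb_k$ equal to $1$ at $p$ and to
$0$ at the other points of the finite set $\ZC_k^{\CM^\times}$. The
characteristic polynomial of $z|_\XC$ over $\CM(\YC)$ has coefficients in
$\CM[\YC]$, by normality. Let $\lambda_1,\dots,\lambda_N$ be the roots, with
multiplicities, of its specialization at $0 \in \YC$. One of them is $z(p)=1$,
by the Cayley-Hamilton theorem. Lemma~\ref{lem:constant} and~\eqref{eq:origin}
give, for every $n \geq 1$,
$$\gamma\,(\lambda_1^n+\cdots+\lambda_N^n)=T_{z^n}(0)
=\sum_{\chi \in \FG_p^\tau}|\chit(\tau)|^2.$$
If the right-hand side were zero, Newton's identities would force every
$\lambda_i$ to be zero, a contradiction.\qed

\subsection{Roots of unity}
Let $\zeta \in \CM^\times$ have order $d$, and suppose that $w_d \in W$ has a
$\zeta$-eigenvector in $V_\reg$. Then $\tau=\zeta^{-1}w_d$ is regular and
preserves $k$. Since $W$ acts trivially on $\ZC_k$, the variety $\ZC_k^\tau$ is
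the fixed locus of the subgroup $\boldsymbol{\mu}_d \subset \CM^\times$ of order
$d$. Every $\chi \in \Irr(W)$ is $\tau$-stable, and
$|\chit(\tau)|=|\chi(w_d)|$ by Schur's lemma. Theorems~A and~B thus yield the
following statement, conjectured in~\cite[\S 5.B]{bonnafe}.

\begin{coro}
A point $p \in \ZC_k^{\CM^\times}$ lies on $(\ZC_k^{\boldsymbol{\mu}_d})_\maxi$
if and only if $\chi(w_d) \neq 0$ for some $\chi \in \FG_p$.
\end{coro}

\begin{thebibliography}{BoRo}

\bibitem[Bon]{bonnafe} {\sc C. Bonnaf\'e},
{\it Regular automorphisms and Calogero-Moser families},
arXiv:2112.13685 (2021).

\bibitem[BoRo]{BR} {\sc C. Bonnaf\'e \& R. Rouquier},
{\it Cherednik algebras and Calogero-Moser cells},
arXiv:1708.09764. (Numbering as quoted in~\cite{bonnafe}.)

\bibitem[EtGi]{EG} {\sc P. Etingof \& V. Ginzburg},
{\it Symplectic reflection algebras, Calogero-Moser space, and deformed
Harish-Chandra homomorphism}, Invent. Math. {\bf 147} (2002), 243--348.

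\bibitem[Gor]{gordon} {\sc I. Gordon},
{\it Baby Verma modules for rational Cherednik algebras},
Bull. London Math. Soc. {\bf 35} (2003), 321--336.

\bibitem[Spr]{springer} {\sc T. A. Springer},
{\it Regular elements of finite reflection groups},
Invent. Math. {\bf 25} (1974), 159--198.

\end{thebibliography}

\end{document}
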